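\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}[1]{1_{\{#1\}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Universality and concentration of all eigenvalues]{On the universality and concentration of all eigenvalues of sums of independent random matrices}
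\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each eigenvalue of a sum of independent bounded Hermitian random matrices is close to the corresponding eigenvalue of the Gaussian matrix with the same mean and covariance. The error has the form known from Talagrand's inequality for empirical processes. This improves the universality theorem of Brailovskaya and van Handel both in the metric and in the rate, and gives a two-sided version, for the whole spectrum, of Tropp's comparison theorem for the largest eigenvalue.

The proof rests on a self-normalized gradient estimate for spectral functions, which we derive from the concentration of one convex function, the operator norm.

We also show that all eigenvalues of a matrix series with bounded coefficients concentrate as in the Gaussian case up to a power of the logarithm of the dimension, and that some such power is necessary.
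\end{abstract}

\maketitle

\section{Introduction}

Sums of independent random matrices are among the most flexible models of high-dimensional probability. The classical matrix concentration inequalities (see e.g.\ \cite{Tropp12}) estimate their norms up to logarithmic factors. In recent years a more precise theory has emerged, in which one first compares the sum with a Gaussian matrix \cite{BvH,Tropp26} and then studies the latter by Gaussian methods or by free probability \cite{BBvH}. The comparison is best understood at the ends of the spectrum, where convexity is available. An eigenvalue in the interior is neither a convex nor a concave function of the matrix, and even its concentration does not follow from the usual inequalities for product measures. For models close to Wigner matrices this is overcome by local laws \cite{EYY}, but these need strong assumptions on the covariance structure. In this article we compare all eigenvalues without any such assumptions.

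Let $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ be the eigenvalues of a Hermitian $d\times d$ matrix $A$ and let $\|A\|$ be its operator norm. Consider
\begin{equation}\label{eq:model}
X=A_0+\sum_{j=1}^N Z_j,
\end{equation}
where $A_0$ is a deterministic Hermitian matrix and $Z_1,\dots,Z_N$ are independent Hermitian random matrices with $\EE Z_j=0$ and $\|Z_j\|\le R$. Let $\Gamma$ be the centered Gaussian Hermitian matrix whose entries (real and imaginary parts) have the same covariance as those of $X$. Put $G=A_0+\Gamma$ and
\[
\sigma=\|\EE\Gamma^2\|^{1/2},\qquad
\sigma_*=\sup_{|u|=1}\bigl(\EE\langle u,\Gamma u\rangle^2\bigr)^{1/2},\qquad
\phi=\EE\|\Gamma\|.
\]
Throughout, $\ell=\log(ed)$ and $C,c$ are positive universal constants which may change between occurrences. One has $\sigma_*\le\sigma$ and $\phi\le C\sigma\sqrt\ell$, and in many models $\sigma_*\ll\sigma\simeq\phi$. By Gaussian concentration, every $\lambda_k(G)$ is subgaussian around its mean with parameter $\sigma_*$.

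Brailovskaya and van Handel \cite{BvH} proved that with probability at least $1-de^{-t}$ the Hausdorff distance between the spectra of $X$ and $G$ is at most
\begin{equation}\label{eq:BvH}
C\bigl(\sigma_*\sqrt t+R^{1/3}\sigma^{2/3}t^{2/3}+Rt\bigr).
\end{equation}
This treats the spectra as sets, so it does not tell how many eigenvalues lie in a given part of the line. Recently Tropp \cite{Tropp26} bounded $\lambda_1(X)$ from above by $\EE\lambda_1(G)$ with a smaller error, of the form
\begin{equation}\label{eq:error}
\Delta(t)=\sigma_*\sqrt t+\sqrt{R\phi t}+Rt .
\end{equation}
His result has explicit constants and needs only a one-sided bound on the summands. It relies on Stahl's theorem on the trace exponential, and it concerns the extreme eigenvalues and one direction of the comparison.

These works leave open whether universality holds eigenvalue by eigenvalue, and whether the error \eqref{eq:error} is valid in both directions and inside the spectrum. Our main result answers both questions affirmatively.

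\begin{theorem}\label{thm:main}
Let $X$ be as in \eqref{eq:model}. Then for every $t\ge\ell$,
\[
\PP\Bigl(\max_{1\le k\le d}\bigl|\lambda_k(X)-\EE\lambda_k(G)\bigr|>C\bigl(\sigma_*\sqrt t+\sqrt{R\phi t}+Rt\bigr)\Bigr)\le e^{-t}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} implies \eqref{eq:BvH}. Indeed, $\lambda_k(G)$ may replace its mean at the cost of $C\sigma_*\sqrt t$, and for $t\ge\ell$,
\[
\sqrt{R\phi t}\le C(R\sigma)^{1/2}t^{3/4}=C\bigl(R^{1/3}\sigma^{2/3}t^{2/3}\bigr)^{3/4}(Rt)^{1/4}.
\]
If $\sigma$ and $\phi$ are of order one and $\sigma_*^2\log d\to0$, then our error tends to zero when $R\log d\to0$, while \eqref{eq:BvH} requires $R\log^2d\to0$.
\end{remark}

\begin{remark}
For $d=1$ we recover Bernstein's inequality up to constants. In general $\Delta(t)$ has the form of the deviation term in Talagrand's inequality for suprema of empirical processes \cite{Tal96}, which applies to $\lambda_1$ but not to the other eigenvalues.
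\end{remark}

Let us now turn to concentration alone, for a series $X=A_0+\sum_j\xi_jA_j$ with deterministic Hermitian $A_j$ and independent $\xi_j\in[-1,1]$. Here we put
\begin{equation}\label{eq:series}
\sigma_*=\sup_{|x|\le1}\Bigl\|\sum_jx_jA_j\Bigr\|,\qquad R=\max_j\|A_j\|\le\sigma_*,
\end{equation}
which agrees with the previous notation for random signs. Talagrand's inequality for convex functions shows that $\lambda_1(X)$ fluctuates on the scale $\sigma_*$. For matrices with independent entries, Alon, Krivelevich and Vu \cite{AKV} obtained the scale $k$ for $\lambda_k$, and Meckes \cite{Meckes} improved it to $\sqrt k$ by writing $\lambda_k$ as a difference of two convex functions. For a general series his argument gives $k\sigma_*$. This bound, like the one from Theorem \ref{thm:main}, may exceed $\sigma_*$ by a power of $d$. We show that the true loss is polylogarithmic.

\begin{theorem}\label{thm:series}
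Let $X=A_0+\sum_j\xi_jA_j$ with independent $\xi_j\in[-1,1]$, and let $\sigma_*,R$ be given by \eqref{eq:series}. Then for every $t\ge\ell$,
\[
\PP\Bigl(\max_{1\le k\le d}\bigl|\lambda_k(X)-\Med\lambda_k(X)\bigr|>C\bigl(\sigma_*\sqrt{\ell t}+R\ell^{1/4}t\bigr)\Bigr)\le e^{-t}.
\]
\end{theorem}

Thus all eigenvalues stay within $C\sigma_*\ell^{5/4}$ of their medians. In contrast to the Gaussian case, a single eigenvalue can fluctuate on the scale $\sigma_*\ell^{1/4}$ (Example \ref{ex:Clifford}). We do not determine the optimal exponent.

\begin{remark}\label{rem:method}
The plan of the proofs has parallels in the work of Adamczak and Strzelecki \cite{AS} on the convex Poincar\'e inequality, which builds on \cite{BL,BGL}. There a quadratic estimate for convex functions is upgraded to exponential bounds for both tails, by restricting the exponent to a bounded range and following an exponential moment along a flow. Functions with no uniform bound on the gradient are handled by dividing the deviation by the gradient. Their theorems do not apply to $\lambda_k$. Here we divide the eigenvalue counting function by its derivative, and we follow exponential moments of its quantile, with exponents $\pm1$ in suitable units, along an interpolation.

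The new ingredient is Proposition \ref{prop:gradient}, which supplies the quadratic estimate. It replaces $\sigma^2$, the obvious bound for the squared gradient of a spectral function, by $\phi$. Its proof uses exponential weights in the manner of Combes and Thomas \cite{CT}, applied to the order of the Wiener chaos. Smoothing by the not yet replaced Gaussian part goes back to Bolthausen \cite{Bolt}, and revealing coordinates in random order is one of the localization schemes of \cite{CE}.
\end{remark}

The article is organized as follows. Section \ref{sec:prelim} introduces smoothed eigenvalues and lists their properties. The gradient estimate is established in Section \ref{sec:gradient} and used in Section \ref{sec:main} to prove Theorem \ref{thm:main}. Section \ref{sec:examples} contains examples, Section \ref{sec:series} the proof of Theorem \ref{thm:series}, and Section \ref{sec:questions} two open questions. The deterministic estimates for derivatives of spectral functions are proved in the Appendix.

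\section{Preliminaries on smoothed eigenvalues}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm of vectors and the Hilbert--Schmidt norm of matrices. We fix $k$ and $t\ge\ell$, and set $\delta=e^{-10t}$. Replacing $t$ by a constant multiple changes only the constants in our theorems, so we assume that $t$ exceeds a large universal constant. After a shift we also assume that $\lambda_k(A_0)=0$.

Write $\Gamma=\sum_m\gamma_mB_m$, a finite sum with independent standard Gaussian $\gamma_m$ and Hermitian $B_m$. Then $\sigma_*=\sup_{|x|\le1}\|\sum_mx_mB_m\|$, so for Hermitian $M$,
\begin{equation}\label{eq:weak}
\sum_m(\tr MB_m)^2\le\sigma_*^2\|M\|_{S_1}^2,
\qquad\text{and hence}\qquad\sum_m|B_m|^2\le2d^2\sigma_*^2 .
\end{equation}
Here $\|\cdot\|_{S_1}$ is the trace norm, and the second bound follows by summing the first over the standard orthonormal basis of Hermitian matrices.

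\subsection{The counting function and its quantile}
Let $\psi$ be the convolution of $\sech$ with the centered Gaussian density of variance $t$, multiplied by a constant so that $\int\psi^2=1$. By Plancherel's identity this constant is at most $Ct^{1/4}$. Therefore $\psi(x)\le Ct^{1/4}e^{t/2-|x|}$ and
\begin{equation}\label{eq:Fourier}
\psi(x)=\int\hat\psi(r)e^{\ii rx}dr,\qquad0\le\hat\psi(r)\le Ct^{1/4}e^{-tr^2/2}.
\end{equation}
Put $h=\psi^2$, $\theta(x)=\int_{-\infty}^xh$ and $\psi_\alpha(x)=e^{\ii\alpha x}\psi(x)$. The bounds $|\sech'|\le\sech$ and $|\sech^{(n)}|\le C_n\sech$ are preserved by convolution, so
\begin{equation}\label{eq:h}
|h'|\le2h,\qquad|h^{(n)}|\le Ch\ \ (n\le5),\qquad\theta(-2t)=1-\theta(2t)\le\frac1{8d}.
\end{equation}
For $y\in\RR$ define
\[
F_y(A)=\tr\theta(A-y)-\delta y-k+\tfrac12,\qquad W_y(A)=-\partial_yF_y(A)=\tr h(A-y)+\delta.
\]
For a random Hermitian matrix $Y$ let $q(Y)$ be the unique zero of the decreasing function $y\mapsto\EE F_y(Y)$. This number depends only on the law of $Y$, and $|q(Y)|\le d/\delta$. Weyl's inequality and \eqref{eq:h} show that if $\|Y-Y'\|\le a$ almost surely, then
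\begin{equation}\label{eq:Weyl}
|q(Y)-q(Y')|\le a,\qquad\EE W_y(Y')\le e^{2a}\,\EE W_y(Y).
\end{equation}

\begin{lemma}\label{le:quantile}
If $\PP(|\lambda_k(Y)-b|>a)\le1/(8d)$ and $|b|+a+2t\le1/(8\delta)$, then $|q(Y)-b|\le a+2t$.
\end{lemma}

\begin{proof}
Let $y=b+a+2t$. We have $\tr\theta(Y-y)\le k-1+\frac18$ when $\lambda_k(Y)\le b+a$, and $\tr\theta(Y-y)\le d$ always. Since $\delta|y|\le\frac18$, we get $\EE F_y(Y)\le-\frac18$. In the same way $\EE F_y(Y)\ge\frac18$ for $y=b-a-2t$.
\end{proof}

\subsection{Self-normalization}
Fix a smooth function $\chi\colon\RR\to[0,1]$ equal to $0$ on $(-\infty,-\frac14]$ and to $1$ on $[\frac14,\infty)$. For $p=(p_1,p_2)$ with $p_2>0$ let $\omega(p)=\chi(p_1/p_2)$. Then
\begin{equation}\label{eq:omega-der}
|\nabla\omega(p)|\le C/p_2,\qquad|\nabla^2\omega(p)|\le C/p_2^2 .
\end{equation}
Let $p=(\EE F_y(Y),\EE W_y(Y))$. If $q(Y)\ge y+1$, then by \eqref{eq:h},
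\[
p_1=\int_y^{q(Y)}\EE W_x(Y)\,dx\ge p_2\int_0^1e^{-2x}dx>p_2/4,
\]
and symmetrically when $q(Y)\le y-1$. Thus
\begin{equation}\label{eq:omega}
\ind{q(Y)\ge y+1}\le\omega(p)\le\ind{q(Y)>y-1},\qquad\nabla\omega(p)=0\ \text{ if }|q(Y)-y|\ge1 .
\end{equation}
The next lemma converts a differential inequality for $\omega$ into bounds for both tails.

\begin{lemma}\label{le:flow}
Let $Q_\tau$, $\tau\in[0,1]$, be uniformly bounded random variables, with $Q_0$ deterministic, and let $\ind{Q_\tau\ge y+1}\le\omega_{\tau,y}\le\ind{Q_\tau>y-1}$. Assume that for each $y$ the function $\tau\mapsto\EE\omega_{\tau,y}$ is continuous on $[0,1]$, differentiable on $(0,1)$, and
\[
\Bigl|\frac d{d\tau}\EE\omega_{\tau,y}\Bigr|\le b(\tau)\,\PP(|Q_\tau-y|\le3),
\]
where $b$ is continuous and $\int_0^1b\le Ct$. Then $\PP(|Q_1-Q_0|>C't)\le e^{-4t}$, with $C'$ depending only on $C$.
\end{lemma}

\begin{proof}
The function $I(\tau)=\int e^y\,\EE\omega_{\tau,y}\,dy$ lies between $e^{-1}\EE e^{Q_\tau}$ and $e\,\EE e^{Q_\tau}$. Integrating the assumption against $e^y\,dy$ gives $I(\tau)\le I(0)+e^4\int_0^\tau b\,I$. By Gronwall's inequality $\EE e^{Q_1-Q_0}\le\exp(2+e^4Ct)$. The same argument for $\int e^{-y}\,\EE(1-\omega_{\tau,y})\,dy$ bounds $\EE e^{Q_0-Q_1}$. We conclude by Markov's inequality.
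\end{proof}

\subsection{Derivatives of linear statistics}
Let $(u_a)$ be an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_a$. For Hermitian $V$ put
\begin{equation}\label{eq:Xi}
\Xi(A,V)=\sum_{a,b}\frac{h(\lambda_a)\,|\langle u_a,Vu_b\rangle|^2}{1+(\lambda_a-\lambda_b)^2}.
\end{equation}
This is a nonnegative quadratic form in $V$, and $\Xi(A,V)\le\|V\|^2\tr h(A)$. It controls all the error terms we will meet. We write $\partial_V$ for the derivative with respect to $A$ in the direction $V$.

\begin{proposition}\label{prop:der}
There is a universal $r_0\in(0,1)$ with the following property. Let $L(A)$ be $\tr\theta(A)$ or $\tr h(A)$, and let $A,U,V$ be Hermitian with $\|U\|,\|V\|\le r\le r_0$. Then
\begin{itemize}
\item[(i)] $\partial_VL(A)=\tr Vg(A)$, where $g=h$ or $g=h'$ respectively;
\item[(ii)] $|\partial_U\partial_VL(A)|^2\le Cr^2\,\Xi(A,V)\tr h(A)$;
\item[(iii)] $|\partial_U\partial_V^2L(A)|\le Cr\,(\Xi(A,U)+\Xi(A,V))$;
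\item[(iv)] $\Xi(A+U,V)\le C\,\Xi(A,V)+Cr^2\,\Xi(A,U)$;
\item[(v)] $\Xi(A,V)\le C\int_{-1}^1|\psi_\alpha(A+V)-\psi_\alpha(A)|^2d\alpha$.
\end{itemize}
\end{proposition}

The proof is given in Appendix \ref{sec:appendix}.

\section{From convex concentration to gradient estimates for spectral functions}\label{sec:gradient}

This section contains the main technical step.

\begin{proposition}\label{prop:gradient}
For every deterministic Hermitian matrix $A$,
\[
\sum_m\EE\,\Xi(A+\Gamma,B_m)\le C(\phi+\sigma_*^2+t)\bigl(\EE\tr h(A+\Gamma)+\delta\bigr).
\]
\end{proposition}

We work in the Hilbert space of matrix-valued functions of $(\gamma_m)$, with $\langle f,f'\rangle=\EE\tr f^*f'$ and norm $\|\cdot\|_2$. Matrices act on it by left multiplication. Let $\cN$ be the number operator, which equals $n$ on the $n$-th Wiener chaos, so that $\langle f,\cN f\rangle=\sum_m\|\partial_mf\|_2^2$. By the recurrence for Hermite polynomials, $\Gamma=\Gamma^++\Gamma^-$, where $\Gamma^+$ raises the order of the chaos by one and its adjoint $\Gamma^-$ lowers it by one.

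We use two classical facts (see \cite{Ledoux}). The Gaussian logarithmic Sobolev inequality states that $\Ent v^2\le2\EE|\nabla v|^2$ for locally Lipschitz $v$. Since the convex function $\|\Gamma\|$ is $\sigma_*$-Lipschitz, we also have $\EE e^{\lambda(\|\Gamma\|-\phi)}\le e^{\lambda^2\sigma_*^2/2}$.

\begin{lemma}\label{le:commutator}
For every matrix-valued polynomial $f$,
\[
|\langle f,(\Gamma^+-\Gamma^-)f\rangle|\le\phi\|f\|_2^2+2\sigma_*\|f\|_2\langle f,\cN f\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
The unitary operator $\ii^{\cN}$ commutes with $\cN$, and $\ii^{\cN}\Gamma\,\ii^{-\cN}=\ii(\Gamma^+-\Gamma^-)$. So it suffices to prove the bound with $\Gamma$ in place of $\Gamma^+-\Gamma^-$. Assume that $\|f\|_2=1$. For $\lambda>0$ the variational formula for entropy and the two facts above give
\[
|\langle f,\Gamma f\rangle|\le\EE\|\Gamma\|\,|f|^2\le\phi+\frac{\Ent|f|^2}\lambda+\frac{\lambda\sigma_*^2}2\le\phi+\frac{2\langle f,\cN f\rangle}\lambda+\frac{\lambda\sigma_*^2}2 .
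\]
Now optimize over $\lambda$.
\end{proof}

The next lemma says that the chaos order of $e^{\ii r(A+\Gamma)}$ grows with speed about $\phi$, whatever $A$ is.

\begin{lemma}\label{le:speed}
Let $U_r=e^{\ii r(A+\Gamma)}$. For $0<\beta\le1$ and $r\in\RR$,
\[
\|e^{\beta\cN}U_r\|_2\le\sqrt d\,\exp\bigl(4\beta\phi|r|+16\beta\sigma_*^2r^2\bigr).
\]
\end{lemma}

\begin{proof}
By symmetry let $r>0$. Fix $n$, let $\cN_n=\min(\cN,n)$, and let $\Pi$ be the projection onto polynomials of degree at most $n$. For $u\in[0,r]$ put $\beta_u=\beta(2-u/r)$ and $f_u=e^{\beta_u\cN_n}U_u$. The function $f_u$ is a multiple of $U_u$ plus a polynomial, so all the terms below are well defined. Comparing the weights on consecutive chaoses, we find
\[
e^{\beta_u\cN_n}(A+\Gamma)e^{-\beta_u\cN_n}=A+\Gamma+\Pi\bigl((\cosh\beta_u-1)\Gamma+\sinh\beta_u\,(\Gamma^+-\Gamma^-)\bigr)\Pi .
\]
All terms on the right except the last are symmetric. Let $\nu^2=\langle\Pi f_u,\cN\Pi f_u\rangle\le\langle f_u,\cN_nf_u\rangle$. Since $\partial_uU_u=\ii(A+\Gamma)U_u$ and $\sinh\beta_u\le4\beta$, Lemma \ref{le:commutator} gives
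\[
\frac12\frac d{du}\|f_u\|_2^2\le-\frac\beta r\nu^2+4\beta\bigl(\phi\|f_u\|_2^2+2\sigma_*\|f_u\|_2\,\nu\bigr)\le(4\beta\phi+16\beta r\sigma_*^2)\|f_u\|_2^2 .
\]
We have $\|f_0\|_2=\sqrt d$. It remains to integrate over $[0,r]$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{le:Jensen}
Let $\cK$ be a nonnegative self-adjoint operator and suppose that $\|e^{\cK}f\|_2\le e^{Ct}$. Then $\langle f,\cK f\rangle\le(C+5)\,t\,(\|f\|_2^2+\delta)$.
\end{lemma}

\begin{proof}
Let $a=\|f\|_2^2>0$. Jensen's inequality for the spectral measure of $\cK$ yields
\[
2\langle f,\cK f\rangle\le a\log(e^{2Ct}/a)=(2C+10)ta+a\log(\delta/a)\le(2C+10)ta+\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gradient}]
Let $\Psi_\alpha=\psi_\alpha(A+\Gamma)=\int\hat\psi(r)U_{r+\alpha}\,dr$ for $|\alpha|\le1$, and take $\beta=t/(128(\phi+\sigma_*^2+t))$. By Lemma \ref{le:speed}, $\|e^{\beta\cN}U_{r+\alpha}\|_2\le\sqrt d\,e^{t+tr^2/3}$. So \eqref{eq:Fourier} gives $\|e^{\beta\cN}\Psi_\alpha\|_2\le e^{Ct}$. As $\|\Psi_\alpha\|_2^2=\EE\tr h(A+\Gamma)$, Lemma \ref{le:Jensen} implies
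\[
\sum_m\|\partial_m\Psi_\alpha\|_2^2\le C(\phi+\sigma_*^2+t)\bigl(\EE\tr h(A+\Gamma)+\delta\bigr).
\]
Finally, Proposition \ref{prop:der}(v) with $V=uB_m$ and $u\to0$ shows that $\Xi(A+\Gamma,B_m)\le C\int_{-1}^1|\partial_m\Psi_\alpha|^2d\alpha$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Let $r_1\le r_0$ be a small universal constant, to be fixed in the proof of Lemma \ref{le:interpolation}. After dividing $X$ by $\Delta(t)/(r_1t)$ we may assume that
\begin{equation}\label{eq:normal}
\sigma_*^2\le t,\qquad R\phi\le t,\qquad R\le r_1 .
\end{equation}
We then have to show that the eigenvalues deviate by at most $Ct$.

Take $\Gamma$ independent of $X$. Let $s_0=t^2/(\phi+t)^2$ and, for $\tau\in[0,1]$,
\[
S_\tau=A_0+\sqrt\tau\sum_jZ_j,\qquad s=s(\tau)=s_0+1-\tau .
\]
For a deterministic Hermitian $S$ put
\[
q_s(S)=q(S+\sqrt s\,\Gamma),\qquad P_{s,y}(S)=\bigl(\EE F_y(S+\sqrt s\,\Gamma),\ \EE W_y(S+\sqrt s\,\Gamma)\bigr).
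\]
Define $Q_\tau=q_s(S_\tau)$ and $\omega_{\tau,y}=\omega(P_{s,y}(S_\tau))$.

\begin{lemma}\label{le:interpolation}
Under \eqref{eq:normal}, for all $y\in\RR$ and $\tau\in(0,1)$,
\[
\Bigl|\frac d{d\tau}\EE\omega_{\tau,y}\Bigr|\le\frac{Ct}{\sqrt s}\,\PP(|Q_\tau-y|\le3).
\]
\end{lemma}

\begin{proof}
Fix $\tau$ and $y$. Write $P=P_{s,y}$, let $w(S)$ be the second coordinate of $P(S)$, and set
\[
\bar\Xi(S,V)=\EE\,\Xi(S+\sqrt s\,\Gamma-y,V),\qquad
\cM(S,V)=\frac{|\partial_VP(S)|^2}{w(S)^2}+R\,\frac{\bar\Xi(S,V)}{w(S)} .
\]
Parts (ii)--(iv) of Proposition \ref{prop:der} hold with $P,\bar\Xi,w$ in place of $L,\Xi,\tr h$. This follows by taking expectations, with the Cauchy--Schwarz inequality in the case of (ii).

We first record two properties of $\cM$. Let $\|U\|,\|V\|\le R$. By \eqref{eq:Weyl}, $w(S+U)$ and $w(S)$ are comparable. By (ii) and (iv),
\[
|\partial_VP(S+U)-\partial_VP(S)|^2\le CR^2w(S)\bigl(\bar\Xi(S,V)+R^2\,\bar\Xi(S,U)\bigr).
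\]
Using (iv) once more we obtain
\begin{equation}\label{eq:stable}
\cM(S+U,V)\le C\cM(S,V)+CR^2\cM(S,U).
\end{equation}
Next, $\cM(S,\cdot)$ is a quadratic form, so $\sum_j\EE\cM(S,Z_j)=\sum_m\cM(S,B_m)$ for deterministic $S$. We bound its first part by (i) and \eqref{eq:weak}, and its second part by Proposition \ref{prop:gradient} applied to $\sqrt s\,\Gamma$. This gives
\begin{equation}\label{eq:total}
\sum_j\EE\cM(S,Z_j)\le C\sigma_*^2+\frac{CR}s\bigl(\sqrt s\,\phi+s\sigma_*^2+t\bigr)\le\frac{Ct}{\sqrt s},
\end{equation}
where we used \eqref{eq:normal}, $s\le2$ and $t\le\sqrt s\,(\phi+t)$.

From now on $S=S_\tau$. Let $(Z_j')$ be an independent copy of $(Z_j)$. The function $P$ solves the heat equation $\partial_sP=\frac12\sum_m\partial_{B_m}^2P$, and the covariances of $\Gamma$ and $\sum_jZ_j'$ agree. Hence
\[
\frac d{d\tau}\EE\omega_{\tau,y}=\frac12\sum_j\EE\,\nabla\omega(P(S))\cdot D_j,\qquad
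D_j=\tau^{-1/2}\partial_{Z_j}P(S)-\partial^2_{Z_j'}P(S).
\]
Fix $j$ and write $Z=Z_j$, $Z'=Z_j'$ and $S^\circ=S-\sqrt\tau Z$. The matrices $S^\circ,Z,Z'$ are independent. Put
\[
p=\nabla\omega(P(S)),\quad p^\circ=\nabla\omega(P(S^\circ)),\quad w^\circ=w(S^\circ),\quad
\mu=\cM(S^\circ,Z)+\cM(S^\circ,Z'),
\]
and let $J$ be the indicator of the event $|q_s(S^\circ)-y|\le2$. If $J=0$, then $p=p^\circ=0$ by \eqref{eq:Weyl} and \eqref{eq:omega}.

Taylor's formula along the segment from $S^\circ$ to $S$, with (iii) and (iv), gives
\[
D_j=\tau^{-1/2}\partial_ZP(S^\circ)+\partial_Z^2P(S^\circ)-\partial_{Z'}^2P(S^\circ)+O(w^\circ\mu).
\]
Conditionally on $S^\circ$, the first term has mean zero and the next two have equal means. By \eqref{eq:omega-der} we get $|\EE\,p^\circ\cdot D_j|\le C\,\EE J\mu$.

On the other hand, \eqref{eq:stable} shows that $|P(S)-P(S^\circ)|\le Cw^\circ\sqrt{\tau\mu}$, and so $|p-p^\circ|\le C\sqrt{\tau\mu}/w^\circ$ by \eqref{eq:omega-der}. Moreover, $|D_j|\le Cw^\circ\sqrt{\mu/\tau}$ by \eqref{eq:stable} and (ii). Thus $|(p-p^\circ)\cdot D_j|\le CJ\mu$. Since $Z$ and $Z'$ have the same law,
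\begin{equation}\label{eq:one-term}
|\EE\,p\cdot D_j|\le C\,\EE J\cM(S^\circ,Z').
\end{equation}

It remains to return from $S^\circ$ to $S$. Two applications of \eqref{eq:stable} give
\[
\cM(S^\circ,Z')\le C\cM(S,Z')+CR^2\cM(S,Z)\le C\cM(S,Z')+CR^2\cM(S^\circ,Z).
\]
Multiply by $J$ and take expectations, which are finite because $\cM$ is bounded. We have $\EE J\cM(S^\circ,Z)=\EE J\cM(S^\circ,Z')$, so for $r_1$ small enough the last term is absorbed by the left-hand side. Since $J\le\ind{|Q_\tau-y|\le3}$, we obtain from \eqref{eq:one-term} that
\[
|\EE\,p\cdot D_j|\le C\,\EE\ind{|Q_\tau-y|\le3}\cM(S,Z_j').
\]
Summing over $j$ and applying \eqref{eq:total} conditionally on $S$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\int_0^1s^{-1/2}d\tau\le2$. By \eqref{eq:omega} and Lemmas \ref{le:flow} and \ref{le:interpolation},
\[
\PP(|Q_1-Q_0|>Ct)\le e^{-4t}.
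\]
Let us identify the endpoints. Note that $\sqrt{s_0}\,\phi\le t$, $s_0\le1$ and $\sigma_*^2\le t$. By Gaussian concentration, each of the events
\[
\|\sqrt{s_0}\,\Gamma\|>Ct,\qquad|\lambda_k(G)-\EE\lambda_k(G)|>Ct
\]
has probability at most $1/(16d)$. By \eqref{eq:weak}, both $\phi$ and $\EE\|X-A_0\|$ are at most $\sqrt2\,d\sigma_*\le e^{2t}$. In particular $|\EE\lambda_k(G)|\le e^{2t}$, and $|\lambda_k(X)|\le e^{6t}$ with probability at least $1-e^{-4t}$.

The matrix $A_0+\sqrt{1+s_0}\,\Gamma$ has the law of $G$ plus an independent copy of $\sqrt{s_0}\,\Gamma$. So Lemma \ref{le:quantile} gives $|Q_0-\EE\lambda_k(G)|\le Ct$. Applied to $X+\sqrt{s_0}\,\Gamma$ with $X$ fixed, the same lemma gives $|Q_1-\lambda_k(X)|\le Ct$ whenever $|\lambda_k(X)|\le e^{6t}$. Altogether,
\[
\PP\bigl(|\lambda_k(X)-\EE\lambda_k(G)|>Ct\bigr)\le2e^{-4t},
\]
and a union bound over $k$ completes the proof.
\end{proof}

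\section{Examples}\label{sec:examples}

The singular values $s_1\ge s_2\ge\dots$ of a $d_1\times d_2$ matrix $Y$ are the $\min(d_1,d_2)$ largest eigenvalues of $\bigl(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\bigr)$. If $d_1\ne d_2$, this matrix always has $0$ in its spectrum. So closeness of spectra as sets does not by itself bound the smallest singular value from below, whereas Theorem \ref{thm:main} gives the following at once.

\begin{corollary}
Let $Y$ be a deterministic $d_1\times d_2$ matrix plus a sum of independent centered random matrices of norm at most $R$. Let $Y'$ be the Gaussian matrix with the same mean and covariance, and put $\phi=\EE\|Y'-\EE Y'\|$ and $\sigma_*^2=\sup_{|u|=|v|=1}\EE|\langle u,(Y-\EE Y)v\rangle|^2$. Then for $t\ge\log(e(d_1+d_2))$,
\[
\PP\Bigl(\max_k|s_k(Y)-\EE s_k(Y')|>C\Delta(t)\Bigr)\le e^{-t}.
\]
\end{corollary}

\begin{example}
Place independent random signs on the edges of a $D$-regular graph with $d$ vertices, and add an arbitrary Hermitian matrix $A_0$. Then $R=1$, $\sigma_*\le\sqrt2$ and $\sigma=\sqrt D$, and $\phi\le C(\sqrt D+\sqrt\ell)$ by \cite{BanvH}. With high probability every eigenvalue lies within $C(D^{1/4}\sqrt\ell+\ell)$ of its Gaussian counterpart. This is $o(\sqrt D)$ as soon as $D\gg\log^2d$. The bound \eqref{eq:BvH} is $o(\sqrt D)$ only for $D\gg\log^4d$.
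\end{example}

\begin{example}\label{ex:Clifford}
Theorem \ref{thm:series} has no dimension-free version. Let $N$ be even and let $\Sigma_1,\dots,\Sigma_N$ be anticommuting Hermitian unitary matrices of size $2^{N/2}$. For $x\in\RR^N$ the matrix $\sum_jx_j\Sigma_j$ has trace zero and square $|x|^2I$. Its eigenvalues are therefore $\pm|x|$, with equal multiplicities. Let $T=\{x\in\{-1,1\}^N\colon\sum_jx_j\le0\}$, let $\eps_j$ be independent random signs, and put
\[
X=\bigoplus_{x\in T}\ \sum_{j=1}^N(\eps_j-x_j)\Sigma_j .
\]
This is a series with $\sigma_*=R=1$ and $d\le2^{3N/2}$, and
\[
\lambda_{d/2}(X)=\min_{x\in T}|\eps-x|=\Bigl(2\max\Bigl(\sum_j\eps_j,0\Bigr)\Bigr)^{1/2}.
\]
It vanishes with probability at least $1/2$, and exceeds $N^{1/4}\ge c\,\ell^{1/4}$ with probability at least $c$. The distance to $T$ is Talagrand's example \cite{Tal88} of a nonconvex Lipschitz function on the cube which does not concentrate.
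\end{example}

\section{Refined concentration for series with bounded coefficients}\label{sec:series}

In this section $\sigma_*$ and $R$ are given by \eqref{eq:series}, and $\eps_j$ are independent random signs. Note that \eqref{eq:weak} holds with $A_j$ in place of $B_m$. The role of Proposition \ref{prop:gradient} is now played by a bound on the first-order Fourier--Walsh coefficients.

\begin{proposition}\label{prop:Walsh}
Let $Y=A+\sum_j\eps_jA_j$ with $2R\le r_0$, and let $w=\EE\tr h(Y)+\delta$. If $L$ is $\tr\theta$ or $\tr h$, then
\[
\Bigl(\sum_j\bigl(\EE\eps_jL(Y)\bigr)^2\Bigr)^{1/2}\le C(\sigma_*+R^2\sqrt t)\,w .
\]
\end{proposition}

\begin{proof}
Put $\kappa_j=\EE\,\Xi(Y,A_j)/w\le R^2$. We apply the trapezoid rule to the derivative of $L$ on the segment between the two values of $Y$ with $\eps_j=\pm1$. By parts (i), (iii) and (iv) of Proposition \ref{prop:der},
\[
\bigl|\EE\eps_jL(Y)-\tr A_j\EE g(Y)\bigr|\le CR\kappa_jw .
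\]
By \eqref{eq:weak}, the vector $(\tr A_j\EE g(Y))_j$ has norm at most $2\sigma_*w$. So it suffices to show that $|\kappa|\le C(\sigma_*+R\sqrt t)$.

We use the Hilbert space of matrix-valued functions on the cube. Let $\cN_j$ be the orthogonal projection onto the functions which are odd in $\eps_j$, and let $\cK=\sum_j\beta_j\cN_j$, where $0\le\beta_j\le1$ and $\sigma_*|\beta|\le t$. Write multiplication by $\eps_j$ as $\eps_j^++\eps_j^-$, with $\eps_j^+=\cN_j\eps_j$. The operators $J_j=\ii(\eps_j^+-\eps_j^-)$ are commuting self-adjoint involutions, and
\[
e^{\cK}Ye^{-\cK}=A+\sum_j\cosh\beta_j\,\eps_jA_j-\ii\sum_j\sinh\beta_j\,J_jA_j .
\]
Diagonalizing the $J_j$ simultaneously, we see that the last sum has norm at most $2\sigma_*|\beta|\le2t$. The other terms are self-adjoint. Differentiating $\|e^{\cK}e^{\ii rY}\|_2^2$ in $r$, we get $\|e^{\cK}e^{\ii rY}\|_2\le\sqrt d\,e^{2t|r|}$. By \eqref{eq:Fourier}, $\|e^{\cK}\psi_\alpha(Y)\|_2\le e^{Ct}$ for $|\alpha|\le1$. Proposition \ref{prop:der}(v) with $V=-2\eps_jA_j$ and Lemma \ref{le:Jensen} now give
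\[
\sum_j\beta_j\kappa_j\le\frac Cw\int_{-1}^1\langle\psi_\alpha(Y),\cK\psi_\alpha(Y)\rangle\,d\alpha\le Ct .
\]
If $\kappa\ne0$, we may choose $\beta=\min\bigl(R^{-2},t/(\sigma_*|\kappa|)\bigr)\kappa$. It follows that $|\kappa|^2\le CtR^2$ or $|\kappa|\le C\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Assume first that $\xi_j=\eps_j$. After rescaling we may suppose that
\[
\sigma_*^2\ell\le t,\qquad R^4\ell\le1,\qquad2R\le r_0,
\]
and we have to bound the deviations by $Ct$.

For $H\subseteq\{1,\dots,N\}$ let $P_H$ be the expectation of $(F_y(X),W_y(X))$ over the signs with indices in $H$, the others being fixed. Let $w_H$ be its second coordinate, and let $q_H$ be the value of $q$ for the corresponding conditional law of $X$. For $j\in H$ we can write $P_{H\setminus\{j\}}=P_H+\eps_j\hat P_H(j)$, where $\hat P_H(j)$ depends only on the signs outside $H$. By Proposition \ref{prop:Walsh},
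\[
\sum_{j\in H}|\hat P_H(j)|^2\le C(\sigma_*^2+R^4t)\,w_H^2\le\frac{Ct}\ell\,w_H^2 .
\]
By \eqref{eq:Weyl}, $|q_{H\setminus\{j\}}-q_H|\le2R\le1$, and $w_{H\setminus\{j\}}$ is comparable to $w_H$. Hence Taylor's formula, \eqref{eq:omega-der} and \eqref{eq:omega} give
\[
\bigl|\EE_{\eps_j}\omega(P_{H\setminus\{j\}})-\omega(P_H)\bigr|\le C\,\frac{|\hat P_H(j)|^2}{w_H^2}\,\ind{|q_H-y|\le2}.
\]
Now let $H$ be random and independent of the signs, containing each index independently with probability $s=e^{-2\ell\tau}$. Then
\[
\Bigl|\frac d{d\tau}\EE\omega(P_H)\Bigr|=2\ell\,\Bigl|\EE\sum_{j\in H}\bigl(\omega(P_{H\setminus\{j\}})-\omega(P_H)\bigr)\Bigr|\le Ct\,\PP(|q_H-y|\le2).
\]
For $\tau=0$ the value of $q_H$ is the number $q(X)$. So by Lemma \ref{le:flow}, for $\tau=1$ we have $|q_H-q(X)|\le Ct$ with probability at least $1-e^{-4t}$.

It remains to compare $q_H$ with $\lambda_k(X)$ for $\tau=1$. Let $Y=\sum_j\ind{j\in H}\eps_jA_j$. By \eqref{eq:weak}, $\EE\|Y\|\le\sqrt{2s}\,d\sigma_*\le\sigma_*$. Talagrand's inequality (see \cite{Ledoux}) states that a convex $a$-Lipschitz function of independent variables with values in $[-1,1]$ exceeds its mean by $u$ with probability at most $Ce^{-cu^2/a^2}$. Since $\sigma_*^2\le t$, it gives $\PP(\|Y\|>Ct)\le e^{-6t}$. By Markov's inequality, outside an event of probability $3e^{-4t}$ we have
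\[
\|Y\|\le Ct,\qquad\PP(\|Y\|>Ct\mid H)\le\frac1{8d},\qquad|\lambda_k(X)|\le e^{6t}.
\]
In that case, resampling the signs in $H$ moves $\lambda_k(X)$ by more than $2Ct$ with probability at most $1/(8d)$. Lemma \ref{le:quantile} then gives $|q_H-\lambda_k(X)|\le C't$. We have shown that
\begin{equation}\label{eq:signs}
\PP(|\lambda_k(X)-q(X)|>Ct)\le4e^{-4t}.
\end{equation}

In the general case let $X'$ be an independent copy of $X$, with coefficients $\xi_j'$. Put $a_j=(\xi_j+\xi_j')/2$ and $b_j=(\xi_j-\xi_j')/2$. The pair $(X,X')$ has the same law as the pair
\[
A_0+\sum_ja_jA_j\pm\sum_j\eps_jb_jA_j .
\]
Given $(a_j,b_j)_j$, these two matrices are series with random signs and have the same law. Since $|b_j|\le1$, their parameters are at most $\sigma_*$ and $R$. Applying \eqref{eq:signs} to both, we get $\PP(|\lambda_k(X)-\lambda_k(X')|>Ct)\le8e^{-4t}$, and so $\PP(|\lambda_k(X)-\Med\lambda_k(X)|>Ct)\le16e^{-4t}$. A union bound over $k$ ends the proof.
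\end{proof}

\section{Further questions}\label{sec:questions}

We know of no example in which the middle term of \eqref{eq:error} is needed. In our proof it arises from bounding the third derivative of a linear statistic by $R\,\Xi$, which ignores possible cancellations.

\begin{question}
Does Theorem \ref{thm:main} hold with the error $C(\sigma_*\sqrt t+Rt)$?
\end{question}

The second question concerns the gap between Theorem \ref{thm:series} and Example \ref{ex:Clifford}, which together place the answer in $[1/4,5/4]$.

\begin{question}
What is the infimum of the exponents $a$ such that every series with independent coefficients in $[-1,1]$ satisfies $\EE|\lambda_k(X)-\Med\lambda_k(X)|\le C_a\sigma_*\ell^{a}$ for all $k$?
\end{question}

\appendix

\section{Facts related to derivatives of spectral functions}\label{sec:appendix}

We will repeatedly use the following consequence of the resolvent identity. If $\|U\|\le1$ and $x\in\RR$, then for every vector $v$,
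\begin{equation}\label{eq:resolvent}
|(A+U-x-\ii)^{-1}v|\le2\,|(A-x-\ii)^{-1}v| .
\end{equation}
For $n\in\mathbb Z$ let $\Pi_n=1_{[n-2,n+2]}(A)$ and $T_n(A,V)=|(A-n-\ii)^{-1}V\Pi_n|$. By \eqref{eq:h}, the values of $h$ at points a bounded distance apart are comparable. Hence
\begin{equation}\label{eq:windows}
c\,\Xi(A,V)\le\sum_nh(n)T_n(A,V)^2\le C\,\Xi(A,V).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:der}]
Part (i) is standard.

\emph{Part (ii).} In an eigenbasis of $A$,
\[
\partial_U\partial_VL(A)=\sum_{a,b}\frac{g(\lambda_a)-g(\lambda_b)}{\lambda_a-\lambda_b}\,U_{ab}V_{ba},
\]
with $g'$ in place of the quotient when $\lambda_a=\lambda_b$. By \eqref{eq:h}, the quotient is bounded in modulus by $C(h(\lambda_a)+h(\lambda_b))(1+(\lambda_a-\lambda_b)^2)^{-1/2}$. The claim follows from the Cauchy--Schwarz inequality and $\sum_{a,b}h(\lambda_a)|U_{ab}|^2\le r^2\tr h(A)$.

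\emph{Part (iii).} We have $6\partial_U\partial_V^2=\partial_{V+U}^3-\partial_{V-U}^3-2\partial_U^3$, and $\Xi(A,\cdot)$ is a nonnegative quadratic form. So it is enough to show that $|\partial_V^3L(A)|\le C\|V\|\,\Xi(A,V)$ for all Hermitian $V$.

Using a smooth partition of unity, write $g=\sum_ng_n$, where $g_n$ is supported in $[n-1,n+1]$ and has $C^4$ norm at most $Ch(n)$. Let $\tilde g_n$ be an almost analytic extension of $g_n$, supported in $[n-1,n+1]+\ii[-1,1]$, with $|\bar\partial\tilde g_n(z)|\le Ch(n)|\mathrm{Im}\,z|^3$. Put $\rho_z=(A-z)^{-1}$. The Helffer--Sj\"ostrand formula $g_n(A)=\frac1\pi\int\bar\partial\tilde g_n(z)\rho_z\,d^2z$ (see \cite{Davies}) gives
\[
\partial_V^2\tr Vg_n(A)=\frac2\pi\int\bar\partial\tilde g_n(z)\tr(\rho_zV)^3\,d^2z .
\]
Split each resolvent as $\rho_z=\Pi_n\rho_z+(1-\Pi_n)\rho_z$. The term with three factors $1-\Pi_n$ is holomorphic near the support of $\tilde g_n$, so its integral vanishes. Each of the other seven terms contains $\Pi_n$. By cyclicity of the trace it is at most
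\[
\|\rho_z\|\,|\Pi_nV\rho_z|\,\|V\|\,|\rho_zV\Pi_n|\le C|\mathrm{Im}\,z|^{-3}\|V\|\,T_n(A,V)^2 .
\]
We integrate, sum over $n$ and use \eqref{eq:windows}.

\emph{Part (iv).} Let $A'=A+U$, let $\Pi_n'=1_{[n-2,n+2]}(A')$, and let $\Pi_n^+=1_{[n-4,n+4]}(A)$. By \eqref{eq:resolvent},
\[
T_n(A',V)\le2\,|(A-n-\ii)^{-1}V\Pi_n^+|+2r\,|(1-\Pi_n^+)\Pi_n'| .
\]
For eigenvectors $u_b$ of $A$ and $u_a'$ of $A'$ we have $(\lambda_a'-\lambda_b)\langle u_b,u_a'\rangle=\langle u_b,Uu_a'\rangle$. If $|\lambda_a'-n|\le2$ and $|\lambda_b-n|>4$, then $|\lambda_a'-\lambda_b|\ge|\lambda_b-n-\ii|/3$. Therefore
\[
|(1-\Pi_n^+)\Pi_n'|\le3\,|(A-n-\ii)^{-1}U\Pi_n'|\le6\,T_n(A',U).
\]
The upper bound in \eqref{eq:windows} also holds with $\Pi_n^+$ in place of $\Pi_n$. Summing the squares with weights $h(n)$, we obtain
\[
\Xi(A',V)\le C\,\Xi(A,V)+Cr^2\,\Xi(A',U).
\]
For $V=U$ and $r_0$ small enough this gives $\Xi(A',U)\le C\,\Xi(A,U)$. Substituting this back proves (iv).

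\emph{Part (v).} Now let $A'=A+V$ and $x_{ab}=\lambda_a-\lambda_b'$. By \eqref{eq:resolvent},
\begin{align*}
\Xi(A,V)&=\sum_ah(\lambda_a)\,|(A-\lambda_a-\ii)^{-1}Vu_a|^2\\
&\le4\sum_ah(\lambda_a)\,|(A'-\lambda_a-\ii)^{-1}Vu_a|^2
=4\sum_{a,b}h(\lambda_a)\frac{x_{ab}^2}{1+x_{ab}^2}\,|\langle u_a,u_b'\rangle|^2 .
\end{align*}
On the other hand,
\[
|\psi_\alpha(A)-\psi_\alpha(A')|^2=\sum_{a,b}|\psi_\alpha(\lambda_a)-\psi_\alpha(\lambda_b')|^2\,|\langle u_a,u_b'\rangle|^2 .
\]
The average of $|\psi_\alpha(\lambda_a)-\psi_\alpha(\lambda_b')|^2$ over $\alpha\in[-1,1]$ equals
\[
\psi(\lambda_a)^2+\psi(\lambda_b')^2-2\psi(\lambda_a)\psi(\lambda_b')\frac{\sin x_{ab}}{x_{ab}}
\ge h(\lambda_a)\Bigl(1-\Bigl|\frac{\sin x_{ab}}{x_{ab}}\Bigr|\Bigr)\ge c\,h(\lambda_a)\frac{x_{ab}^2}{1+x_{ab}^2},
\]
which completes the proof.
\end{proof}

\end{document}
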